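\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Isoperimetric control: a short proof]{A short proof of the isoperimetric control of the Steklov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(N,g_0)$ be a complete Riemannian manifold of dimension $n+1$
satisfying a packing condition and a volume growth condition. Colbois,
El Soufi and Girouard proved that, for all metrics conformal to $g_0$,
the $k$-th normalized Steklov eigenvalue of a bounded domain $\Omega$ is
at most a constant times $I(\Omega)^{-(n-1)/n}k^{2/(n+1)}$, where
$I(\Omega)$ is the isoperimetric ratio. Their argument rests on the
decomposition by annuli of Grigor'yan, Netrusov and Yau. We give a short
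self-contained proof which needs no decomposition theorem. It yields an
explicit constant, linear in the packing constant.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the main
theorem of Colbois, El Soufi and Girouard~\cite[Theorem~2.2]{ceg}.
Consider a relatively compact domain $\Omega$, with smooth boundary
$\Sigma$, in a Riemannian manifold of dimension $n+1\ge2$. Its Steklov
eigenvalues
$$0=\sigma_1(\Omega)\le\sigma_2(\Omega)\le\cdots\nearrow\infty$$
are the numbers $\sigma$ for which some non-zero harmonic function $f$ on
$\Omega$ has outward normal derivative $\partial_nf=\sigma f$ along
$\Sigma$. The theorem compares two scale invariant quantities, the
normalized eigenvalue and the isoperimetric ratio:
$$\bar\sigma_k(\Omega)=\sigma_k(\Omega)|\Sigma|^{1/n},\qquad
I(\Omega)=\frac{|\Sigma|}{|\Omega|^{n/(n+1)}}.$$

\subsection{Domains in a complete manifold}
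The general statement is Theorem~\ref{main} below. Its best known case
is~\cite[Theorem~1.3]{ceg}, which we obtain in the following form. Here
$\omega_{n+1}$ is the volume of the unit ball of $\R^{n+1}$.

\begin{thm}\label{ricci}
Suppose that $(N,g)$ has dimension $n+1$ and that $g$ is conformal to a
complete metric of non-negative Ricci curvature. Then every bounded
domain $\Omega\subset N$ satisfies, for all $k\ge1$,
$$\bar\sigma_k(\Omega)\le
\frac{72\cdot 9^{n+1}}{I(\Omega)^{\frac{n-1}{n}}}\,
(2\omega_{n+1}k)^{2/(n+1)}.$$
\end{thm}

The uniform bounds of~\cite{ceg} for space forms and for surfaces are
recovered in Sections~\ref{applications} and~\ref{sectionsurfaces}.

\subsection{Earlier proofs}
Conformal bounds for all eigenvalues go back to Korevaar~\cite{kor}. His
construction was developed by Grigor'yan and Yau~\cite{gy}, who organize
a family of balls into a tree and analyse its chains, and then by
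Grigor'yan, Netrusov and Yau~\cite[Section~3]{gny}. The latter show that,
under a packing condition, any finite non-atomic measure gives a fraction
$c/k$ of its mass to each of $k$ annuli whose doubles are disjoint. This
result carries the difficulty of the proof in~\cite{ceg}.
Hassannezhad~\cite{has} obtains bounds under a local packing condition by
combining it with a construction of Colbois and Maerten~\cite{cm}. Recent
work on the Steklov problem continues to rely on~\cite{gny}; see for
instance~\cite{cpv,vin}.

\subsection{The method}
Annuli are useful because each of them carries a test function of bounded
conformal energy. The min-max principle asks for less: a bound on the
\emph{sum} of the energies is enough. We therefore make no attempt to
control the shape of the supports. We pick $2k$ balls one after another,
each nearly the smallest to contain a prescribed amount of the remaining
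mass, and we cut the earlier balls out of the later ones. A single test
function may then have many holes and a large energy. However, at almost
every point at most one test function has a non-zero gradient, and that
gradient comes from one of the $2k$ balls. Each ball is thus counted only
once in the total energy.

Choosing balls greedily is not a new idea. It is done at a fixed scale
in~\cite{cm}. The closest construction we know is due to
Wang~\cite{wang}, who inductively removes balls carrying a prescribed
volume in order to bound the volume spectrum. A stopping rule like the
one in Step~1 below, used together with ball and annular cut-offs, also
appears in work of Mukherjee~\cite{muk} on spectral Dehn functions. The
use of H\"older's inequality with the conformally invariant energy, and
the device of keeping $k$ functions out of $2k$, are taken
from~\cite{kor,gny,ceg}. Our contribution is to observe that the
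functions~\eqref{deff} and the pointwise inequality~\eqref{key} turn the
greedy choice into a complete proof.

\section{Statement and proof of the main theorem}

Let $(N,g_0)$ be a complete Riemannian manifold of dimension $n+1\ge 2$,
with distance $d_0$. All balls are taken with respect to $d_0$. The
hypotheses are those of~\cite{ceg}.

\medskip
\noindent(\textbf{P1}) For every $r>0$, any ball of radius $2r$ is covered
by at most $C$ balls of radius $r$.

\medskip
\noindent(\textbf{P2}) For every $x\in N$ and $r>0$, one has
$|B(x,r)|_{g_0}\le\omega r^{n+1}$.

\medskip
Let $g$ be conformal to $g_0$, let $\Omega\subset N$ be a bounded domain
with smooth boundary $\Sigma$, and let $\delta\ge0$ be a smooth function
on $\Sigma$, not identically zero. Volumes and gradients refer to $g$
unless otherwise indicated. We write
$0=\sigma_1(\Omega,\delta)\le\sigma_2(\Omega,\delta)\le\cdots$ for the
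eigenvalues of
$$\Delta f=0\ \mbox{ in }\Omega,\qquad
\partial_nf=\sigma\delta f\ \mbox{ on }\Sigma,$$
and regard $\mu=\delta\,dv_\Sigma$ as a measure on $N$. The mean value of
$\delta$ is $\mu(N)/|\Sigma|$, and the normalized eigenvalues are
$$\bar\sigma_k(\Omega,\delta)=
\sigma_k(\Omega,\delta)\,\frac{\mu(N)}{|\Sigma|}\,|\Sigma|^{1/n}.$$

\begin{thm}\label{main}
Assume that $(N,g_0)$ satisfies \textup{(P1)} and \textup{(P2)}. For all
$g$, $\Omega$, $\delta$ as above and all $k\ge1$,
\begin{equation}\label{ineqmain}
\bar\sigma_k(\Omega,\delta)\le
\frac{\gamma}{I(\Omega)^{\frac{n-1}{n}}}\,k^{2/(n+1)},
\qquad\mbox{where }\gamma=72\,C\,(2\omega)^{2/(n+1)}.
\end{equation}
\end{thm}

We use two textbook facts. First, the gradients of two Lipschitz functions
agree almost everywhere on the set where the functions agree~\cite{eg}.
Second, by the min-max principle~\cite{ban}, if $f_1,\dots,f_k$ are
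non-negative Lipschitz functions such that the sets $\{f_j>0\}$ are
disjoint and have positive $\mu$-measure, then
\begin{equation}\label{minmax}
\sigma_k(\Omega,\delta)\le\max_{j}
\frac{\int_\Omega|\nabla f_j|^2\,dv_g}{\int f_j^2\,d\mu}.
\end{equation}
(Such functions are orthogonal for both quadratic forms, by the first
fact.)

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\eps=\mu(N)/(2kC)$.

\medskip
\noindent\emph{Step 1. The balls.}
We choose points $x_j$ and radii $r_j>0$, for $j=1,\dots,2k$, such that,
with $N_j=N\setminus\bigcup_{i<j}B(x_i,6r_i)$,
\begin{equation}\label{balls}
\mu\big(N_j\cap B(x_j,4r_j)\big)\ge\eps,\qquad
\mu\big(N_j\cap B(x_j,6r_j)\big)\le C\eps.
\end{equation}
Suppose this is done for the indices below $j$. Then
$$\mu(N_j)\ge\mu(N)-(2k-1)C\eps=C\eps\ge\eps.$$
Call a ball $B$ \emph{heavy} if $\mu(N_j\cap B)\ge\eps$, and let $\rho$
be the infimum of the radii of heavy balls. A ball containing $\Sigma$ is
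heavy, so $\rho<\infty$. Also $\rho>0$, since otherwise heavy balls would
shrink to a point of the compact set $\Sigma$, and this point would be an
atom of $\mu$. Choose a heavy ball $B(x_j,4r_j)$ with $3r_j<\rho$. By
(P1), $B(x_j,6r_j)$ is covered by at most $C$ balls of radius $3r_j$, and
none of these is heavy. This gives~\eqref{balls}.

\medskip
\noindent\emph{Step 2. The test functions.}
Let $u_j$ be the function $5-d_0(\cdot,x_j)/r_j$ truncated to the interval
$[-1,1]$. It is $(1/r_j)$-Lipschitz for $d_0$, equal to $1$ on
$B(x_j,4r_j)$, and equal to $-1$ outside $B(x_j,6r_j)$. Define
\begin{equation}\label{deff}
f_j=\max\big(0,\ \min(u_j,-u_1,\dots,-u_{j-1})\big).
\end{equation}
Then $f_j=1$ on $N_j\cap B(x_j,4r_j)$, so $\int f_j^2\,d\mu\ge\eps$. For
$i<j$ we have $u_i>0$ where $f_i>0$, and $u_i<0$ where $f_j>0$. The sets
$\{f_j>0\}$ are therefore disjoint. Thus, at each point, all the $f_j$
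vanish except possibly one, which equals one of the $\pm u_i$. By the
first fact above,
\begin{equation}\label{key}
\sum_{j=1}^{2k}|\nabla f_j|^2\le G^2\quad\mbox{almost everywhere, where }
G=\max_{1\le i\le 2k}|\nabla u_i|.
\end{equation}

\medskip
\noindent\emph{Step 3. The estimate.}
The density $|\nabla u|^{n+1}dv_g$ depends only on the conformal class of
$g$. Computing it with $g_0$ and using (P2), we find
\begin{equation}\label{energy}
\int_\Omega G^{n+1}dv_g
\le\sum_{i=1}^{2k}\int_N|\nabla u_i|^{n+1}dv_g
\le\sum_{i=1}^{2k}\frac{|B(x_i,6r_i)|_{g_0}}{r_i^{n+1}}
\le 6^{n+1}\cdot 2\omega k.
\end{equation}
By~\eqref{key} and H\"older's inequality,
$$\sum_{j=1}^{2k}\int_\Omega|\nabla f_j|^2\,dv_g\le
E:=36\,(2\omega k)^{2/(n+1)}\,|\Omega|^{\frac{n-1}{n+1}}.$$
At least $k$ of these $2k$ integrals are at most $E/k$.
Applying~\eqref{minmax} to the corresponding functions gives
$$\sigma_k(\Omega,\delta)\le\frac{E}{k\eps}=\frac{2CE}{\mu(N)}
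=\frac{\gamma\,k^{2/(n+1)}\,|\Omega|^{\frac{n-1}{n+1}}}{\mu(N)}.$$
Multiplying by $\mu(N)|\Sigma|^{-(n-1)/n}$ yields~\eqref{ineqmain}.
\end{proof}

\begin{rem}
The constant $\gamma$ is linear in $C$. For comparison, the value
extracted from~\cite{gny} by Kokarev~\cite[Section~3.1]{kok} for the mass
of the annuli is $c^{-1}=8C^{12}$.
\end{rem}

\begin{rem}\label{anymeasure}
Steps 1 and 2 apply to any non-zero finite measure $\mu$ with compact
support and no atoms. If $N$ is closed, the choice $\Omega=N$,
$\mu=dv_g$ gives Korevaar's inequality~\cite{kor} for the eigenvalues
$0=\lambda_1\le\lambda_2\le\cdots$ of the Laplacian:
$\lambda_k(N,g)\,|N|_g^{2/(n+1)}\le\gamma\,k^{2/(n+1)}$.
\end{rem}

\section{Applications of Theorem~\ref{main}}\label{applications}

\subsection{Conformally non-negative Ricci curvature}

\begin{proof}[Proof of Theorem~\ref{ricci}]
Let $g_0$ be the complete metric with non-negative Ricci curvature. By the
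Bishop--Gromov theorem, $r\mapsto|B(x,r)|_{g_0}/r^{n+1}$ is
non-increasing and at most $\omega_{n+1}$. This gives (P2) with
$\omega=\omega_{n+1}$. For (P1), take a maximal family of points
$y_i\in B(x,2r)$ at mutual distances at least $r$, so that the balls
$B(y_i,r)$ cover $B(x,2r)$. The balls $B(y_i,r/2)$ are disjoint and lie in
$B(x,5r/2)$. Since $B(x,5r/2)\subset B(y_i,9r/2)$, each of them fills at
least a fraction $9^{-(n+1)}$ of the $g_0$-volume of $B(x,5r/2)$. Hence
(P1) holds with $C=9^{n+1}$, and Theorem~\ref{main} applies with
$\delta=1$.
\end{proof}

\subsection{Space forms}

\begin{cor}[{\cite{ceg}}]
If $\Omega$ is a bounded domain in $\R^{n+1}$, in $\mathbb H^{n+1}$ or in
a hemisphere of $\mathbb S^{n+1}$, then
$\bar\sigma_k(\Omega,\delta)\le C_nk^{2/(n+1)}$, where $C_n$ depends only
on $n$.
\end{cor}

\begin{proof}
For $\R^{n+1}$ and $\mathbb S^{n+1}$, take $g_0=g$. For
$\mathbb H^{n+1}$, use the ball model, let $g_0$ be the Euclidean metric,
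and extend the conformal factor from a neighbourhood of $\overline\Omega$
to a positive smooth function on $\R^{n+1}$. In each case
Theorem~\ref{main} applies with $C=9^{n+1}$ and $\omega=\omega_{n+1}$. The
classical isoperimetric inequalities bound $I(\Omega)$ from below by a
positive constant depending only on $n$.
\end{proof}

\section{Surfaces}\label{sectionsurfaces}

The same test functions give the genus bound of~\cite[Theorem~1.5]{ceg}.
We have not tried to optimize the constant.

\begin{thm}
Let $M$ be a compact orientable Riemannian surface of genus $p$ with
non-empty smooth boundary $\Sigma$. For all $k\ge1$,
$$\bar\sigma_k(M)\le 11664\,\pi\left\lfloor\frac{p+3}{2}\right\rfloor k.$$
\end{thm}

\begin{proof}
As in~\cite{ceg}, cap off the boundary components and extend the metric,
to obtain a closed surface $S\supset M$ of genus $p$. There is a
non-constant holomorphic map $\psi:S\to\mathbb S^2$ of degree
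$d\le\lfloor(p+3)/2\rfloor$; see~\cite{gun}. Its fibres are finite, so
$\mu=\psi_*(dv_\Sigma)$ has no atoms. Carry out Steps 1 and 2 for $\mu$ on
the round sphere, where $C=81$, $\omega=\pi$ and $\eps=|\Sigma|/(162k)$.
The functions $f_j\circ\psi$ are positive on disjoint sets and satisfy
$\int_\Sigma(f_j\circ\psi)^2\,dv_\Sigma\ge\eps$. By conformal invariance,
\eqref{key} and~\eqref{energy},
$$\sum_{j=1}^{2k}\int_M|\nabla(f_j\circ\psi)|^2\le
d\sum_{j=1}^{2k}\int_{\mathbb S^2}|\nabla f_j|^2\le72\pi dk.$$
Keeping the $k$ functions of least energy, we get
$\sigma_k(M)\le72\pi d/\eps$, which is the claimed bound.
\end{proof}

\end{document}
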